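# Monoidal Streams by Bisimulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, de Felice and Román defined monoidal streams as the final solution of a coend equation. They proved that streams form a feedback monoidal category and that, over a productive category, they coincide with observational sequences. We give short proofs of both results from one coinduction principle. The key step is that productivity makes equality of finite unrollings a bisimulation. As an application, we recover the description of stochastic streams without using ranges.

**Keywords.** Monoidal stream, Bisimulation, Coalgebra, Coend, Feedback, Stochastic process.

## 1 Introduction

**Monoidal streams.** A stateful process in a symmetric monoidal category can be written as a sequence of morphisms
$$f_n\colon M_{n-1}\otimes X_n\to M_n\otimes Y_n,$$
where $M_n$ is the memory that step $n$ hands to step $n+1$. Many sequences describe the same process. Di Lavore, de Felice and Román [5] decide which ones by a universal property: *monoidal streams* are the final fixpoint of a functor defined by a coend. Their main theorem has two parts.

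**Main Theorem** ([5, §4.3 and §5.2]). *Let $\mathsf C$ be a symmetric monoidal category.*

1. *If $\mathsf C$ is productive, the final fixpoint exists and is given by observational sequences.*
2. *For any $\mathsf C$, monoidal streams form a feedback monoidal category guarded by the delay functor.*

**Bisimulation.** The original proof of the first part computes the limit of the terminal sequence and applies Adámek's theorem [2]. It takes five lemmas, two of which build families of factorizations by induction. The original proof of the second part checks the axioms one by one, in fourteen lemmas that contain seven coinductions.

Both parts are statements about when two sequences define the same stream. We answer that question once, with a notion of bisimulation, and then exhibit the bisimulations we need.

### 1.1 Contributions

We prove the Main Theorem in full, without assuming any result of [5]. The starting point is that sequences modulo bisimilarity form the final coalgebra over every $\mathsf C$ (Theorem 2.5).

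For the first part (Theorem 3.5), we compare sequences by their *unrollings*: the composites of their first few steps. An unrolling is a single morphism, so the cancellation law in the definition of productivity applies to it directly, whatever its length. One factorization of the first step then gives a bisimulation. The proof needs no limits, no families of factorizations and no appeal to Adámek's theorem.

For the second part (Theorem 4.6), two bisimulations suffice. One shows that morphisms slide along the memory, and the other that contexts preserve bisimilarity. Every axiom then follows from sliding. The argument also shows that the operations do not depend on representatives, a point left implicit in [5].

### 1.2 Related work

**Coinductive streams.** The fixpoint equation, productivity, observational equivalence and the Main Theorem are due to [5]; see also the journal version [6]. Coinductive dinaturality is described in [5, §5]. Bonchi, Di Lavore and Román [3] extend it to effectful streams, presented as a quotient of raw streams. Our bisimilarity is a greatest-fixpoint formulation of that relation. Obtaining a final coalgebra as a quotient by a greatest congruence is a standard technique [1, 12].

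**Feedback.** The operations on sequences in Section 4 are those of the state construction of Katis, Sabadini and Walters [9], in the delayed form of [5, 11]. In the cartesian case, Lemma 4.3 corresponds to the shim lemma of Sprunger and Katsumata [13]. Lemma 4.4 is what carries this structure to the final coalgebra.

**Unrollings.** Comparing processes by finite unrollings is familiar from [13], and Comfort and de Felice [4] base a different semantics on it. Hefford and Comfort [7] consider the analogous relation on two-step combs. Unrollings also occur inside the inductions of [5, Appendix D]. What we add is the observation that their equality is itself a bisimulation over any productive category.

### 1.3 Synopsis

Section 2 constructs the final coalgebra. Sections 3 and 4 prove the two parts of the Main Theorem and are independent of each other. Section 5 applies them to stochastic processes.

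### 1.4 Prelude: Coends and coalgebra

Fix a symmetric monoidal category $(\mathsf C,\otimes,I,\sigma)$, and take $\mathsf{Set}$ in a universe where $\mathsf C$ is small. As in [5], we treat $\mathsf C$ as strict, by the coherence theorem [10]. We write composition from left to right, as $f;g$, and an object also stands for its identity. Two string diagrams with the same boxes and the same connections denote the same morphism [8].

The *coend* $\int^A P(A,A)$ of a functor $P\colon\mathsf C^{op}\times\mathsf C\to\mathsf{Set}$ is a quotient of the disjoint union of the sets $P(A,A)$. The equivalence is generated by identifying $P(r,A)(p)$ with $P(B,r)(p)$, for $r\colon A\to B$ and $p\in P(B,A)$.

A *coalgebra* for an endofunctor $\Phi$ is a morphism $\gamma\colon Q\to\Phi Q$. It is a *fixpoint* if $\gamma$ is invertible. A fixpoint that is final among all coalgebras is in particular the final fixpoint.

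## 2 Sequences up to Bisimilarity

This section solves the fixpoint equation over an arbitrary $\mathsf C$ (Theorem 2.5).

### 2.1 The fixpoint equation

Let $\mathsf D=\mathsf C^{\mathbb N}$, with the pointwise symmetric monoidal structure. For $X\in\mathsf D$ and $A\in\mathsf C$, put
$$X^+=(X_1,X_2,\dots),\qquad A\cdot X=(A\otimes X_0,X_1,X_2,\dots),$$
and likewise for morphisms.

Let $Q\colon\mathsf D^{op}\times\mathsf D\to\mathsf{Set}$ be a functor. A morphism $r\colon A\to B$ acts on $q\in Q(B\cdot X,Y)$, and we write $r\cdot q\in Q(A\cdot X,Y)$ for the result.

**Definition 2.1** ([5]). *Monoidal streams* are the final fixpoint of the endofunctor $\Phi$ of $[\mathsf D^{op}\times\mathsf D,\mathsf{Set}]$ given by
$$(\Phi Q)(X,Y)=\int^{A\in\mathsf C}\mathsf C(X_0,A\otimes Y_0)\times Q(A\cdot X^+,Y^+).$$

The elements of this coend are pairs $\langle a\mid q\rangle$, subject to
$$\langle a;(r\otimes Y_0)\mid q\rangle=\langle a\mid r\cdot q\rangle.\tag{1}$$

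### 2.2 Bisimulations

**Definition 2.2** ([5, 13]). A *sequence* $f\in\mathsf{Seq}(X,Y)$ consists of a memory $M\in\mathsf D$ and morphisms $f_n\colon M_{n-1}\otimes X_n\to M_n\otimes Y_n$, where $M_{-1}=I$.

Pointwise composition with $x\colon X'\to X$ and $y\colon Y\to Y'$ makes $\mathsf{Seq}$ a functor. Each sequence splits uniquely as $f=f_0::f^+$, with head $f_0$ and tail
$$f^+=(f_1,f_2,\dots)\in\mathsf{Seq}(M_0\cdot X^+,Y^+).$$
By a *relation* we mean a family of binary relations, one on each set $\mathsf{Seq}(X,Y)$.

**Definition 2.3.** Given a relation $R$, an *$R$-move* is a step of one of the following two kinds.
$$
\begin{aligned}
\text{Slide:}&\quad (a;(r\otimes Y_0))::p\ \leftrightarrow\ a::(r\cdot p).\\
\text{Tail move:}&\quad a::p\ \leftrightarrow\ a::p',\quad\text{where } p\mathrel{R}p'.
\end{aligned}
$$
Let $\widehat R$ be the equivalence relation generated by $R$-moves. We call $R$ a *bisimulation* if $R\subseteq\widehat R$. *Bisimilarity*, written $\sim$, is the union of all bisimulations.

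The map $R\mapsto\widehat R$ is monotone. Hence $\sim$ is a bisimulation, and then so is $\widehat\sim$. Therefore
$$\sim\ =\ \widehat\sim.\tag{2}$$
In particular, bisimilarity is an equivalence relation.

**Remark 2.4** (Preserving bisimilarity). Take a family of functions $F$ between sets of sequences, and let $R$ consist of all pairs $(Ff,Fg)$ with $f\sim g$. If each $F$ sends $\sim$-moves to $R$-moves, then $R$ is a bisimulation by (2). So each $F$ preserves bisimilarity.

### 2.3 The final coalgebra

**Theorem 2.5.** *For every $\mathsf C$, the quotient $\mathsf{Stream}=\mathsf{Seq}/{\sim}$ is a fixpoint of $\Phi$, with structure map $[a::p]\mapsto\langle a\mid[p]\rangle$. It is the final coalgebra.*

*Proof.* *It is a fixpoint.* The action of $(x,y)$ sends $a::p$ to
$$(x_0;a;(A\otimes y_0))::\mathsf{Seq}(A\cdot x^+,y^+)(p).$$
It takes slides to slides, and it transforms the tail by another such action. By Remark 2.4, $\mathsf{Stream}$ is a functor. By (1), $\Phi\,\mathsf{Stream}$ is the set of sequences $a::p$ modulo slides and $\sim$-tail moves. This is $\mathsf{Seq}/\widehat\sim$, which equals $\mathsf{Stream}$ by (2).

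*Runs.* Let $(Q,\gamma)$ be a coalgebra. Call a sequence $f$ a *run* of $q\in Q(X,Y)$ if there are elements $q_0=q,q_1,q_2,\dots$ with
$$\gamma(q_n)=\langle f_n\mid q_{n+1}\rangle\quad\text{for all }n.$$
Every element has a run, obtained by choosing representatives one after another. Coalgebra morphisms preserve runs. Since $\gamma$ is natural, $\mathsf{Seq}(x,y)(f)$ is a run of $Q(x,y)(q)$; in particular, $r\cdot f$ is a run of $r\cdot q$.

*Two runs of one element are bisimilar.* Let $R$ relate sequences that are runs of a common element of $Q$. Send a pair $(a,q')$ to the $\widehat R$-class of $a::p$, where $p$ is any run of $q'$. Tail moves make this class independent of $p$, and slides make it respect (1). We obtain a function $\Phi Q\to\mathsf{Seq}/\widehat R$ that sends $\gamma(q)$ to the class of every run of $q$. Thus $R\subseteq\widehat R$.

*It is final.* Sending $q$ to the class of its runs is therefore a natural transformation $Q\to\mathsf{Stream}$. It is a coalgebra morphism, because $f^+$ is a run of $q_1$. Let $\varphi\colon Q\to\mathsf{Stream}$ be any coalgebra morphism, and let $f$ be a run of $q$. Then $f$ is a run of $\varphi(q)$, and so is every representative of the class $\varphi(q)$. The previous step, applied to the coalgebra $\mathsf{Stream}$, gives $\varphi(q)=[f]$. ∎

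## 3 Observational Monoidal Streams

This section proves the first part of the Main Theorem. We place observational equivalence between bisimilarity and equality of unrollings. Productivity then makes the two bounds agree.

### 3.1 Observational sequences

**Definition 3.1** ([5]). The *$n$-truncation* of a sequence $f$ is its class $\langle f_0|\cdots|f_n|$ in
$$\mathsf{Stage}_n(X,Y)=\int^{M_0,\dots,M_n}\prod_{i=0}^n\mathsf C(M_{i-1}\otimes X_i,M_i\otimes Y_i).$$
Two sequences are *observationally equivalent*, $f\approx g$, if all their truncations agree. The *observational sequences* are $\mathsf{oSeq}=\mathsf{Seq}/{\approx}$.

Equality in $\mathsf{Stage}_n$ is generated by moving a morphism between memories across one bar; a morphism that crosses the last bar disappears. In particular, each $a\colon U\to A\otimes V$ has a class $\langle a|\in\int^A\mathsf C(U,A\otimes V)$.

In [5], sequences are first quotiented by dinaturality in the whole memory and then by $\approx$. Truncations respect the first quotient, so the result is the same set $\mathsf{oSeq}$.

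**Definition 3.2** (Unrolling). For $a\colon X_0\to A\otimes Y_0$ and $u\colon A\otimes U\to A'\otimes V$, let
$$a*u=(a\otimes U);(A\otimes\sigma_{Y_0,U});(u\otimes Y_0)\colon X_0\otimes U\to A'\otimes(V\otimes Y_0).$$
The *unrollings* of a sequence are
$$\mathrm{un}_0(f)=f_0,\qquad \mathrm{un}_{n+1}(f)=f_0*\mathrm{un}_n(f^+).$$
We write $f\equiv g$ if $\langle\mathrm{un}_n(f)|=\langle\mathrm{un}_n(g)|$ for all $n$.

Thus $\mathrm{un}_n(f)\colon X_0\otimes\dots\otimes X_n\to M_n\otimes(Y_n\otimes\dots\otimes Y_0)$ joins $f_0,\dots,f_n$ along their memory wires. Directly from the definition,
$$\mathrm{un}_n(s\cdot p)=(s\otimes\mathrm{id});\mathrm{un}_n(p).\tag{3}$$

**Lemma 3.3.** *Over any $\mathsf C$, $f\sim g$ implies $f\approx g$, and $f\approx g$ implies $f\equiv g$.*

*Proof.* We show by induction on $n$ that bisimilar sequences have the same $n$-truncation. By (2), it suffices to consider one $\sim$-move. A slide changes no truncation. A tail move does not change the $0$-truncation. For $n>0$, it does not change the $n$-truncation, by the induction hypothesis for the tails.

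For the second claim, moving a morphism across an inner bar leaves $\mathrm{un}_n$ unchanged. Moving one across the last bar leaves $\langle\mathrm{un}_n|$ unchanged. ∎

### 3.2 Productive categories

**Definition 3.4** ([5, §4.3]). The category $\mathsf C$ is *productive* if the following holds for every class in every $\mathsf{Stage}_0(X,Y)$. There is a morphism $h\colon X_0\to H\otimes Y_0$ and, for each representative $a\colon X_0\to A\otimes Y_0$, a morphism $s_a\colon H\to A$, such that:

- **(P1)** $a=h;(s_a\otimes Y_0)$;
- **(P2)** for all representatives $a,b$ and all $u\colon A\otimes U\to A'\otimes V$ and $v\colon B\otimes U\to B'\otimes V$,
$$\langle a*u|=\langle b*v|\quad\text{implies}\quad\langle(s_a\otimes U);u|=\langle(s_b\otimes U);v|.$$

Here $A$ and $B$ are the memories of $a$ and $b$, as the composites require. Condition (P2) is assumed only for the chosen morphisms $s_a$.

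**Theorem 3.5.** *If $\mathsf C$ is productive, the relations $\sim$, $\approx$ and $\equiv$ coincide. Hence $\mathsf{oSeq}$ is the final coalgebra, and the final fixpoint, of $\Phi$.*

*Proof.* By Lemma 3.3 and Theorem 2.5, it suffices to show that $\equiv$ is a bisimulation.

Let $f\equiv g$. Then $\langle f_0|=\langle g_0|$. Take $h$ for this class, and put $s=s_{f_0}$ and $t=s_{g_0}$. For every $n$, agreement of the $(n+1)$-st unrollings reads
$$\langle f_0*\mathrm{un}_n(f^+)|=\langle g_0*\mathrm{un}_n(g^+)|.$$
By (P2) and (3), this gives $\langle\mathrm{un}_n(s\cdot f^+)|=\langle\mathrm{un}_n(t\cdot g^+)|$. So $s\cdot f^+\equiv t\cdot g^+$. By (P1), a slide, a tail move and another slide now connect $f$ to $g$:
$$f\ \leftrightarrow\ h::(s\cdot f^+)\ \leftrightarrow\ h::(t\cdot g^+)\ \leftrightarrow\ g.\qquad∎$$

The proof uses a common factorization of only two representatives at a time. The theorem therefore holds under this pairwise form of productivity as well.

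**Remark 3.6** (The limit of the stages). An intermediate result of [5], which we did not need, says that over a productive category every element of $\lim_n\mathsf{Stage}_n(X,Y)$ comes from a sequence. The same step proves it.

Choose representatives $f^n=(f^n_0,\dots,f^n_n)$. For each $k$, the class $\langle\mathrm{un}_k(f^n)|$ is independent of $n\ge k$. Factor $f^n_0=h_0;(s_n\otimes Y_0)$ by (P1). By (P2) and (3), the family $\big(s_{n+1}\cdot(f^{n+1})^+\big)_n$ has the same independence property. Iterating yields $h_0,h_1,\dots$. Moving $s_n$ across the first bar and using induction on $n$ gives $\langle f^n_0|\cdots|f^n_n|=\langle h_0|\cdots|h_n|$.

## 4 The Category of Monoidal Streams

This section proves the second part of the Main Theorem, so $\mathsf C$ is arbitrary again. We define the operations on sequences, show that they descend to streams, and derive the axioms from sliding.

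**Definition 4.1** ([5, 9]). A *feedback monoidal category* is a symmetric monoidal category with a monoidal endofunctor $\partial$ and operations
$$\mathrm{fbk}_S\colon\hom(\partial S\otimes X,S\otimes Y)\to\hom(X,Y)$$
satisfying the following axioms.

- **(A1)** Tightening: $u;\mathrm{fbk}_S(f);v=\mathrm{fbk}_S((\partial S\otimes u);f;(S\otimes v))$.
- **(A2)** Vanishing: $\mathrm{fbk}_I(f)=f$.
- **(A3)** Joining: $\mathrm{fbk}_T(\mathrm{fbk}_S(f))=\mathrm{fbk}_{S\otimes T}(f)$.
- **(A4)** Strength: $\mathrm{fbk}_S(f)\otimes g=\mathrm{fbk}_S(f\otimes g)$.
- **(A5)** Sliding: $\mathrm{fbk}_S((\partial h\otimes X);f)=\mathrm{fbk}_T(f;(h\otimes Y))$ for $h\colon S\to T$.

### 4.1 Operations on sequences

The *delay* $\partial X=(I,X_0,X_1,\dots)$ is a strict symmetric monoidal endofunctor of $\mathsf D$. A sequence with memory $M$ is exactly a morphism $f\colon\partial M\otimes X\to M\otimes Y$ of $\mathsf D$. We can therefore calculate in $\mathsf D$, at all times at once. In what follows, $;$ and $\otimes$ refer to $\mathsf C$ or $\mathsf D$.

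**Definition 4.2.** Let $f$ and $g$ be sequences with memories $M$ and $N$.

- For $f\in\mathsf{Seq}(X,Y)$ and $g\in\mathsf{Seq}(Y,Z)$, the *sequential composite* has memory $M\otimes N$ and is
$$f\rhd g=(\sigma_{\partial M,\partial N}\otimes X);(\partial N\otimes f);(\sigma_{\partial N,M}\otimes Y);(M\otimes g).$$
- For $f\in\mathsf{Seq}(X,Y)$ and $g\in\mathsf{Seq}(W,Z)$, the *parallel composite* has memory $M\otimes N$ and is
$$f\boxtimes g=(\partial M\otimes\sigma_{\partial N,X}\otimes W);(f\otimes g);(M\otimes\sigma_{Y,N}\otimes Z).$$
- The *delay* of $f$ is $\partial f$, with memory $\partial M$. Equivalently, it is $\mathrm{id}_I::f$.
- For $f\in\mathsf{Seq}(\partial S\otimes X,S\otimes Y)$, the *feedback* $\mathrm{fbk}_S(f)$ is the same morphism of $\mathsf D$, read with memory $M\otimes S$.

Each morphism of $\mathsf D$ is a sequence with memory $I$. This supplies identities and symmetries.

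### 4.2 Sliding and contexts

**Lemma 4.3** (Sliding). *For $k\colon\partial M\otimes X\to N\otimes Y$ and $r\colon N\to M$ in $\mathsf D$,*
$$k;(r\otimes Y)\ \sim\ (\partial r\otimes X);k.$$

*Proof.* Let $R$ consist of all pairs $(f,g)$ of this form. A slide takes $f$ to $k_0::(r_0\cdot f^+)$, while $g=k_0::g^+$. The pair $(r_0\cdot f^+,g^+)$ lies in $R$: it arises from $r^+$ and
$$k'=\big((r_0\otimes X_1);k_1,\ k_2,\ k_3,\dots\big).$$
So a tail move completes the chain, and $R$ is a bisimulation. ∎

In particular, *reordering the memory* does not change a stream. If $f$ has memory $N$ and $\pi\colon N\to M$ is invertible, the lemma with $r=\pi$ and $k=(\partial\pi^{-1}\otimes X);f$ gives
$$(\partial\pi^{-1}\otimes X);f;(\pi\otimes Y)\ \sim\ f.\tag{4}$$

A *context* $c$ from $(X,Y)$ to $(X',Y')$ is a pair of morphisms of $\mathsf D$,
$$i\colon\partial N\otimes X'\to K\otimes X,\qquad o\colon K\otimes Y\to N\otimes Y'.$$
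At time $n$, it surrounds a morphism $a\colon A\otimes X_n\to B\otimes Y_n$ to give
$$c_n[a]=(A\otimes i_n);(\sigma_{A,K_n}\otimes X_n);(K_n\otimes a);(\sigma_{K_n,B}\otimes Y_n);(B\otimes o_n).$$
For $f\in\mathsf{Seq}(A\cdot X,Y)$ with memory $M$, the morphisms $c_n[f_n]$ form a sequence $c[f]\in\mathsf{Seq}(A\cdot X',Y')$ with memory $M\otimes N$.

**Lemma 4.4** (Contexts). *If $f\sim g$, then $c[f]\sim c[g]$.*

*Proof.* The tails $(i^+,o^+)$ form a context $c^+$ from $(X^+,Y^+)$ to $(N_0\cdot X'^+,Y'^+)$, and
$$c[a::p]=c_0[a]::c^+[p].$$
Apply Remark 2.4 to the functions $c[-]$, for all $c$ and all $A$. The displayed equation shows that $\sim$-tail moves go to $R$-tail moves. Slides go to slides, because naturality of the symmetry gives
$$c_0[a;(r\otimes Y_0)]=c_0[a];(r\otimes N_0\otimes Y'_0),\qquad c^+[r\cdot p]=(r\otimes N_0)\cdot c^+[p].\qquad∎$$

**Corollary 4.5.** *The operations of Definition 4.2 are well defined on streams.*

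*Proof.* If $f\sim f'$, then $\mathrm{id}_I::f$ and $\mathrm{id}_I::f'$ differ by a tail move. This handles delay.

Each other operation, as a function of one argument $f$, is a context with $A=I$, up to (4). In the table, $g$ has memory $N$, and in the two parallel rows $g\in\mathsf{Seq}(W,Z)$.

| Operation | $K$ | $i$ | $o$ |
|---|---|---|---|
| $f\rhd g$ | $\partial N$ | $\mathrm{id}$ | $g$ |
| $g\rhd f$ | $N$ | $g$ | $\mathrm{id}$ |
| $g\boxtimes f$ | $N\otimes Z$ | $g\otimes X$ | $\mathrm{id}$ |
| $f\boxtimes g$ | $N\otimes Z$ | $(\partial N\otimes\sigma_{X,W});(g\otimes X)$ | $N\otimes\sigma_{Z,Y}$ |
| $\mathrm{fbk}_N(f)$ | $I$ | $\mathrm{id}$ | $\mathrm{id}$ |

Lemma 4.4 now applies. ∎

These are the operations that [5, §5] defines coinductively. There, the head of the result is the time-zero component of our formula. Its tail is the same operation applied to the tails, with the current memories carried along. Unfolding that description on representatives shows that our sequence is a run of the result. It therefore represents the result, by the proof of Theorem 2.5.

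### 4.3 Delayed feedback for streams

**Theorem 4.6.** *For every symmetric monoidal category $\mathsf C$, monoidal streams form a $\partial$-feedback monoidal category under $\rhd$, $\boxtimes$ and $\mathrm{fbk}$. The inclusion of $\mathsf D$ is an identity-on-objects symmetric monoidal functor.*

*Proof.* By Corollary 4.5, we may calculate with representatives. The unit laws for $\rhd$ and $\boxtimes$ hold already for sequences. On sequences with memory $I$, these operations reduce to the $;$ and $\otimes$ of $\mathsf D$. Hence $\mathrm{id}\boxtimes\mathrm{id}=\mathrm{id}$, and the symmetries inherit the hexagon and involution laws. Since $\partial$ is strict symmetric monoidal on $\mathsf D$, it preserves identities, symmetries and the formulas for $\rhd$ and $\boxtimes$.

For each law in the next table, the two sides expand to the same string diagram in $\mathsf D$, except possibly for the order of the memory wires at its boundary. So each law follows from (4). The memories of $f,f',g,g',h$ are $M,M',N,N',P$, those of $u,v$ are $N,P$, and we omit $\otimes$ between them.

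| Law | Common diagram | Memories of the two sides |
|---|---|---|
| Associativity of $\rhd$ | $f$, then $g$, then $h$ | $MNP$ and $MNP$ |
| Associativity of $\boxtimes$ | $f$, $g$, $h$ side by side | $MNP$ and $MNP$ |
| Interchange | $f$ then $g$, beside $f'$ then $g'$ | $MM'NN'$ and $MNM'N'$ |
| Naturality of $\sigma$ | $f$ beside $g$, outputs crossed | $MN$ and $NM$ |
| (A1) | $u$, then $f$, then $v$ | $NMSP$ and $NMPS$ |
| (A2) | $f$ | $M$ and $M$ |
| (A3) | $f$ | $MST$ and $MST$ |
| (A4) | $f$ beside $g$ | $MSN$ and $MNS$ |

It remains to prove (A5). Let $f\in\mathsf{Seq}(\partial T\otimes X,S\otimes Y)$ have memory $M$, and let $h\in\mathsf{Seq}(S,T)$ have memory $N$. Apply Lemma 4.3 to
$$
\begin{aligned}
r&=M\otimes h\colon\ M\otimes\partial N\otimes S\to M\otimes N\otimes T,\\
k&=(\sigma_{\partial M,\partial N}\otimes\partial T\otimes X);(\partial N\otimes f);(\sigma_{\partial N,M}\otimes S\otimes Y).
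\end{aligned}
$$
The sequence $k;(r\otimes Y)$ is exactly $\mathrm{fbk}_T(f\rhd(h\boxtimes\mathrm{id}))$. The sequence $(\partial r\otimes X);k$ is $\mathrm{fbk}_S((\partial h\boxtimes\mathrm{id})\rhd f)$, with its memory reordered by $\pi=\sigma_{\partial N,M}\otimes S$ as in (4). ∎

Theorems 3.5 and 4.6 together prove the Main Theorem.

## 5 Stochastic Streams

This section uses unrollings to recover the main example of [5, §7]. The proof there uses conditionals and ranges. We also store the history in memory, but we keep only histories of positive probability, which makes ranges unnecessary.

### 5.1 Stochastic processes

Let $\mathsf{Stoch}$ be the category of sets and finitely supported probability kernels. A *controlled stochastic process* is a family of kernels $p_n\colon X_0\times\dots\times X_n\to Y_0\times\dots\times Y_n$ satisfying
$$\sum_{y_{n+1}}p_{n+1}(y_{\le n+1}\mid x_{\le n+1})=p_n(y_{\le n}\mid x_{\le n}).\tag{5}$$
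With componentwise composition and tensor, these form a symmetric monoidal category $\mathsf{StochProc}$.

**Theorem 5.1** ([5]). *Over $\mathsf{Stoch}$, the symmetric monoidal categories $\mathsf{Stream}$ and $\mathsf{StochProc}$ are isomorphic.*

*Proof.* Write $\overline a$ for the kernel $a$ with its output memory summed out. A kernel applied to that memory does not change $\overline a$, and discarding the memory gives $\langle a|=\langle\overline a|$. So $\langle a|=\langle b|$ if and only if $\overline a=\overline b$.

Put $\mathrm{proc}(f)_n=\overline{\mathrm{un}_n(f)}$, with the outputs in increasing order. This satisfies (5), because $f_{n+1}$ is normalized. Moreover, $\mathrm{proc}(f)=\mathrm{proc}(g)$ if and only if $f\equiv g$.

*Injectivity.* Given a class with marginal $\alpha$, let $H=\{(x,y):\alpha(y\mid x)>0\}$. Let $h$ sample $y$ from $\alpha(-\mid x)$, output it and store $(x,y)$. Put
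$$s_a(m\mid x,y)=a(m,y\mid x)/\alpha(y\mid x).$$
Then (P1) holds. For $(x,y)\in H$,
$$\overline{a*u}\,(y',y\mid x,x')=\alpha(y\mid x)\cdot\overline{(s_a\otimes U);u}\,(y'\mid x,y,x'),$$
and dividing by $\alpha(y\mid x)$ gives (P2). By Theorem 3.5, $\mathrm{proc}$ is well defined and injective on streams.

*Surjectivity.* Given $p$, let $M_n$ be the set of histories $(x_{\le n},y_{\le n})$ at which $p_n$ is positive. Let $f_n$ sample $y_n$ with probability $p_n/p_{n-1}$, where $p_{-1}=1$, then output it and store the extended history. This is a kernel by (5). The product of the ratios telescopes, so $\mathrm{proc}(f)=p$.

*Structure.* By interchange, an unrolling of $f\rhd g$ is that of $f$ followed by that of $g$. An unrolling of $f\boxtimes g$ is the two unrollings side by side. A sequence with memory $I$ unrolls to the tensor of its components. Summing out the memories shows that $\mathrm{proc}$ preserves composition, tensor, identities and symmetries. ∎

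### 5.2 An example

Equality of unrollings need not be a bisimulation when productivity is dropped.

**Example 5.2.** Take Markov kernels between standard Borel spaces. As above, the class $\langle a|$ amounts to the marginal $\overline a$.

At time $0$, let both $f$ and $g$ output and store a uniform $y\in[0,1]$. At time $1$, both read an input $x\in[0,1]$. The sequence $f$ outputs $1$ if $x=y$ and $0$ otherwise, while $g$ always outputs $0$. All later steps are trivial. For each fixed $x$, the event $y=x$ has probability zero, so $f\equiv g$.

Now feed the output at time $0$ back to the input at time $1$. Then $\mathrm{fbk}(f)$ outputs $1$ and $\mathrm{fbk}(g)$ outputs $0$. By Lemma 3.3 and Corollary 4.5, $f\not\sim g$. Thus this category is not productive, and its streams are not determined by their joint distributions at fixed inputs.

## 6 Conclusions

Over any symmetric monoidal category, monoidal streams are sequences modulo bisimilarity. The feedback structure descends from sequences because bisimilarity contains sliding and is closed under contexts. Productivity enters at one point, to cancel the first step of two equal unrollings, and this identifies streams with observational sequences.

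### 6.1 Further work

**Weaker hypotheses.** By Lemma 3.3, $\sim$ and $\approx$ coincide exactly when $\approx$ is a bisimulation. Pairwise productivity is sufficient for this. We leave open whether it also happens for standard Borel kernels, where Example 5.2 rules out the argument by unrollings.
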